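\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lema}{Lemma}[section]
\newtheorem{teor}[lema]{Theorem}
\newtheorem{cor}[lema]{Corollary}
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}
\newtheorem{exemplo}[lema]{Example}
\newtheorem{obs}[lema]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\ms}{\mathsf s}
\newcommand{\mt}{\mathsf t}
\newcommand{\mg}{\mathsf g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\un}{\mathrm{un}}
\DeclareMathOperator{\Rep}{Rep}
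\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[A Brauer--Reynolds theorem for Hopf algebras]
{A Brauer--Reynolds theorem for semisimple Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complex semisimple Hopf algebras $H$ whose dimension $n$ has a large prime factor. Suppose that $p\geq5$ divides $n$ exactly once and that $n<(p-1)^3$. We prove that the representation category of the Drinfeld double of $H$ contains a Tannakian subcategory $\Rep G$, where $G$ is $\Z_p\rtimes E$ with $E\le\Z_p^\times$, or $\PSL_2(p)$, or $\SL_2(p-1)$. This extends a theorem of Brauer and Reynolds from finite groups to Hopf algebras. As applications, we classify the Hopf algebras in this range that have no proper nontrivial Hopf quotient, and we show that all semisimple Hopf algebras of dimension $pq^ar^b<(p-1)^3$ are weakly group-theoretical. We also obtain a normal Sylow theorem for integral fusion categories of dimension $mp$ with $m<p$.
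\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the classification of semisimple Hopf algebras over $\C$. Group algebras and their duals are the first examples, and the central question is how far a general semisimple Hopf algebra can be from a finite group. Etingof, Nikshych and Ostrik \cite{ENO2} made this precise. They asked whether every such algebra is \emph{weakly group-theoretical}, that is, whether its representation category can be built from finite groups by graded extensions and Morita equivalences.

\subsection*{Background}
Most of what is known restricts the number of prime factors of the dimension. Integral fusion categories of dimension $p^aq^b$, $pqr$ or $60$ are weakly group-theoretical \cite{ENO2}, and those of dimension $pq^2$ are classified in \cite{JL}. Natale \cite{Na} treated non-degenerate braided categories of dimension $p^aq^bc$ with $c$ square-free. Recent work on classification by dimension, which includes the non-semisimple case, is of the same kind \cite{NW,ZLY}.

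Finite group theory has a second line of results, which restrict the \emph{size} of one prime and leave the cofactor arbitrary. By Sylow's theorem, a group of order $mp$ with $m<p$ has a normal subgroup of order $p$. Brauer's theory of blocks of defect one \cite{Br} goes much further. With it, Brauer and Reynolds \cite{BR} solved a problem of E.~Artin: a non-abelian simple group $G$ whose order has a prime factor $p>|G|^{1/3}$ is $\PSL_2(p)$, or $\SL_2(p-1)$ with $p$ a Fermat prime.

A Hopf algebra need not have any Sylow subalgebra, so these arguments do not carry over. The closest results we know are the Cauchy theorem of Kashina, Sommerh\"auser and Zhu \cite{KSZ} and the Burnside theorem of \cite{ENO2}. To our knowledge, even the case $m<p$ was open.

\subsection*{The method}
Let $\cC$ be an integral fusion category of dimension $mp$, with $p\nmid m$. We replace the missing Sylow subgroup by the $p$-primary factor of the action of $\SL_2(\Z)$ on the Grothendieck group of the center $\cZ(\cC)$. The argument has three steps.
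\begin{enumerate}
\item[(a)] \emph{(The principal block)} The simple objects whose characters are congruent to the dimension modulo a prime above $p$ span a representation of the $p$-primary factor. Their dimensions satisfy a short list of Diophantine relations.
\item[(b)] \emph{(Edges)} The forgetful functor $\cZ(\cC)\to\cC$ singles out an object $A$ in this block, of dimension divisible by $p$. It corresponds to the first edge of a Brauer tree. If $\dim A=p$, it produces a Tannakian subcategory.
\item[(c)] \emph{(Two edges)} A Hopf algebra has two different edges, one from $H$ and one from $H^*$. When $p$ is large, the relations in (a) force one of them to have dimension $p$.
\end{enumerate}
Several ingredients are adapted from earlier work. The congruence for traces of rotations in Lemma \ref{lem:frob} is the device behind the Cauchy theorem of \cite{KSZ}. The use of Burnside's vanishing argument on the $S$-matrix follows \cite{ENO2}. The construction of the edge is modeled on the theory of symmetric orders of defect one \cite{Pl,Ge}. The final arithmetic is in the spirit of \cite{Br,BR}.

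\subsection*{Main results}
Let $H$ be a semisimple Hopf algebra of dimension $n$, and let $p\geq5$ be a prime with
\begin{equation}\label{eq:range}
p\mid n,\qquad p^2\nmid n,\qquad n<(p-1)^3 .
\end{equation}
Our main result, Theorem \ref{thm:main}, says that $\Rep D(H)$ contains a Tannakian subcategory $\Rep G$, and that one of the following holds:
\begin{enumerate}
\item[(i)] $G=\Z_p\rtimes E$ for a subgroup $E$ of $\Z_p^\times$;
\item[(ii)] $G$ is $\PSL_2(p)$ or $\SL_2(p-1)$, $n=|G|$, and $H$ is group-theoretical.
\end{enumerate}
In particular, $\Rep H$ is Morita equivalent to a $G$-extension of a fusion category of dimension prime to $p$. Nothing is assumed about the other prime factors of $n$. By Dickman's theorem, the integers $n$ satisfying \eqref{eq:range} for some $p$ have density about $0.95$. The classification of finite simple groups is not used.

Our second result, Theorem \ref{thm:sylow}, needs no fiber functor. It gives alternative (i) for every integral fusion category of dimension $mp$ with $m<p$ and $p\geq5$.

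We do not treat the case $p^2\mid n$. For fusion categories without a fiber functor, we do not reach the full range \eqref{eq:range}.

\subsection*{Applications}
Under \eqref{eq:range}, either $H$ or $H^*$ maps onto a Drinfeld twist of a group algebra of dimension divisible by $p$. If $H$ has no proper nontrivial Hopf quotient, then it is a twist of the group algebra of $\Z_p$, $\PSL_2(p)$ or $\SL_2(p-1)$. The question of Etingof, Nikshych and Ostrik has a positive answer in all dimensions $pq^ar^b<(p-1)^3$.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes notation and states the results that we quote. Section \ref{sec:block} describes the principal block and constructs the edges. The two main theorems are proved in Section \ref{sec:main}. Section \ref{sec:appl} contains the applications and an example.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
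We work over $\C$ and refer to \cite{EGNO} for fusion categories. An integral fusion category is given the spherical structure for which dimensions are Frobenius--Perron dimensions \cite{ENO1}.

Throughout, $\cC$ is an integral fusion category of dimension $n$ and $\cZ=\cZ(\cC)$ is its center. We write $F:\cZ\to\cC$ for the forgetful functor and $I$ for its adjoint. A simple object $X$ of $\cZ$ has dimension $d_X$ and twist $\theta_X$, and $S=(S_{XY})$ is the $S$-matrix, with the convention of \cite{NS}. We denote by $N$ the least common multiple of the orders of the $\theta_X$, and we put $\cO=\Z[e^{2\pi i/N}]$.

We regard $V=\Gr(\cZ)\otimes\C$ as a space of column vectors with orthonormal basis $\Irr\cZ$. The $X$-coordinate of $b\in V$ is $b_X$, and $N_b$ is the matrix of multiplication by $b$.

\subsection{Centers and centralizers}\label{subsec:centers}
We use the following standard facts, see \cite{EGNO,DGNO,Mu}.

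The integer $d_X$ divides $n$ \cite{EG,ENO1}. The maps $\chi_X(Y)=S_{XY}/d_X$ are all the characters of $V$. They take values in $\cO$ on objects, and $|\chi_X(Y)|\le d_Y$. We have $\chi_X(Y)=d_Y$ if and only if $X$ and $Y$ centralize each other.

Let $\cD'$ be the centralizer of a fusion subcategory $\cD$. Then $\cD''=\cD$ and $(\cD\cap\cE)'=\cD'\vee\cE'$. Moreover, $\chi_X\big(\sum_{Y\in\Irr\cD}d_YY\big)\neq0$ if and only if $X\in\cD'$. By Deligne's theorem, a symmetric subcategory contains a Tannakian subcategory of index at most two, and it is Tannakian if all its twists are $1$.

Let $\cE=\Rep G\subseteq\cZ$ be Tannakian. The de-equivariantization of $\cE'$ is the center of an integral fusion category $\cC_1$ of dimension $n/|G|$ \cite{DMNO}, and $\cC$ is Morita equivalent to a $G$-extension of $\cC_1$ \cite[Prop.~2.9]{ENO2}. The functor $\cE'\to\cZ(\cC_1)$ is surjective and preserves twists. It sends a simple object to a sum of simple objects of equal dimension, and it sends the regular element to $|G|$ times the regular element. Hence, for every root of unity $\xi$,
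\begin{equation}\label{eq:deeq}
\sum_{X\in\Irr\cE',\ \theta_X=\xi}d_X^2=|G|\sum_{Y\in\Irr\cZ(\cC_1),\ \theta_Y=\xi}d_Y^2 .
\end{equation}

\subsection{The modular representation}
Put $\ms=S/n$ and $\mt=\diag(\theta_X)$. These matrices are symmetric and unitary, $\ms N_b\ms^{-1}=\diag(\chi_X(b))$, and
\begin{equation}\label{eq:rel}
\ms\mt\ms=\mt^{-1}\ms\mt^{-1},\qquad \mt\ms\mt=\ms\mt^{-1}\ms^{-1}.
\end{equation}
For $u\in(\Z/N)^\times$, let $\sigma_u$ be the automorphism of $\cO$ raising the $N$-th roots of unity to the power $u$.

\begin{teor}\cite{NS,CG,DLN}\label{thm:cong}
The assignment $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\mapsto\ms$, $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\mapsto\mt$ defines a representation $\rho$ of $\SL_2(\Z/N)$ over $\Q(e^{2\pi i/N})$. The matrix $\mg_u=\rho(\diag(u,u^{-1}))$ is a signed permutation matrix, and $\sigma_u(\ms)=\mg_u\ms=\ms\mg_u^{-1}$.
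\end{teor}

Checking on generators, we get $\sigma_u(\rho(\gamma))=\rho\big(\diag(u,1)\,\gamma\,\diag(u,1)^{-1}\big)$. The column $\ms\one$ is rational and positive. So $\mg_u$ is a permutation matrix that preserves dimensions and fixes $\one$. Writing $uX=\mg_u^{-1}X$, we have
\begin{equation}\label{eq:galois}
\sigma_u(S_{XY})=S_{uX,Y}=S_{X,uY},\qquad d_{uX}=d_X,\qquad\theta_{uX}=\theta_X^{u^2}.
\end{equation}

The next result is the formula for the generalized Frobenius--Schur indicators.

\begin{teor}\cite[\S\S2, 5]{NS}\label{thm:ind}
Let $Y\in\cC$, $X\in\Irr\cZ$ and $k\geq1$. The $X$-coordinate of $\ms\mt^kI(Y)$ is the trace of an operator on $\Hom_\cC(F(X),Y^{\otimes k})$ whose $k$-th power is $\theta_X^{-1}$.
\end{teor}

\subsection{Lagrangian algebras}\label{subsec:lagr}
Let $L=I(\one)$. All simple summands of $L$ have twist $1$. Let $\tau:\Gr(\cC)\to\Z$ be the coefficient of $\one$.

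\begin{teor}\cite{O1,O2}\label{thm:ostrik}
The irreducible representations $\pi_X$ of $\Gr(\cC)\otimes\C$ are indexed by the simple summands $X$ of $L$, in such a way that $F(Y)$ acts in $\pi_X$ by the scalar $\chi_X(Y)$. Moreover, $\pi_\one=\dim$ and $\tau=\frac1n\sum_Xd_X\Tr\pi_X$.
\end{teor}

Suppose that $\cC=\Rep H$. Then $\cZ=\Rep D(H)$ is also the center of $\Rep H^{*\mathrm{cop}}$, up to reversing the braiding. This gives a second Lagrangian algebra $L'$. As $F(L')$ is the regular representation of $H$, we have $\dim\Hom(L,L')=1$. So \emph{$\one$ is the only common summand of $L$ and $L'$}.

\section{The principal block}\label{sec:block}

\subsection{Primary factors of the modular representation}
Let $\ell$ be any prime and write $N=\ell^\kappa N'$ with $\ell\nmid N'$. The decomposition $\SL_2(\Z/N)=\SL_2(\Z/\ell^\kappa)\times\SL_2(\Z/N')$ gives commuting representations $\rho_\ell$ and $\rho'$, and factorizations
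\[
\ms=\ms_\ell\ms',\qquad\mt=\mt_\ell\mt',\qquad\theta_X=\theta_{X,\ell}\,\theta'_X .
\]
Both pairs $(\ms_\ell,\mt_\ell)$ and $(\ms',\mt')$ satisfy \eqref{eq:rel}. They consist of symmetric matrices, because transposition corresponds to exchanging the diagonal entries of an element of $\SL_2$.

Fix a power $k>1$ of $\ell$ with $k\equiv0\pmod{\ell^\kappa}$ and $k\equiv1\pmod{N'}$, so that $\mt^k=\mt'$. Let $\fl$ be a prime of $\cO$ above $\ell$. The map $\xi\mapsto\xi^k$ is the identity on $\cO/\fl$.

\begin{lema}\label{lem:frob}
If $z\in V$ has coordinates in the localization $\cO_\fl$, then $\ms_\ell N_z\ms_\ell^{-1}$ has entries in $\cO_\fl$ and is congruent to $N_z^k$ modulo $\fl$.
\end{lema}

\begin{proof}
Modulo $\fl$, both sides are linear in $z$. So we may take $z=Y$ simple. We apply Theorem \ref{thm:ind} to $\cZ$ in place of $\cC$. Its center is $\cZ\boxtimes\cZ^{\mathrm{rev}}$. Identify $X\boxtimes W^*$ with the $(X,W)$ matrix unit. Then $I(Y)=N_Y$, and the modular group acts by conjugation through $\rho$.

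It follows that the $(X,W)$-entry of $\ms\mt'N_Y(\ms\mt')^{-1}$ is a sum of $(N_Y^k)_{XW}$ roots of unity, each with $k$-th power $\theta_W/\theta_X$. Each of them is congruent to $\theta'_W/\theta'_X$ modulo a prime above $\fl$. Therefore
\[
(\mt'\ms\mt')N_Y(\mt'\ms\mt')^{-1}\equiv N_Y^k\pmod\fl .
\]
By \eqref{eq:rel}, $\mt'\ms\mt'=\ms_\ell\cdot\ms\mt'^{-1}\ms^{-1}$, and the second factor commutes with $N_Y$.
\end{proof}

\begin{prop}\label{prop:integral}
The matrices of $\rho'$ have entries in $\cO_\fl$. The element $v\in V$ defined by $\chi_X(v)=\theta'_X$ has coordinates in $\cO_\fl$.
\end{prop}

\begin{proof}
The matrix $N_v=\ms'\mt'\ms'^{-1}$ commutes with $\ms_\ell$ and satisfies $N_v^k=N_v$. Suppose that $v$ is not integral. Choose $\xi\in\fl$ such that $z=\xi v$ is integral and nonzero modulo $\fl$. Lemma \ref{lem:frob} gives
\[
N_z\equiv N_z^k=\xi^{k-1}N_z\equiv0,
\]
a contradiction. Finally, $\mt'$ and $N_v$ generate the image of $\rho'$.
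\end{proof}

\subsection{The block}
From now on, $p\geq5$ is a prime and $n=mp$ with $p\nmid m$. The primed symbols $N',\ms',\mt',\theta'$ refer to $\ell=p$. We fix a prime $\fp$ of $\cO$ above $p$. Its inertia group is $\Gamma=\{u\equiv1\bmod N'\}$. The word \emph{orbit} always means $\Gamma$-orbit in $\Irr\cZ$.

A vector is \emph{invariant} if it is fixed by $\rho_p$. We record three remarks.
\begin{enumerate}
\item[(R1)] If $b$ and $\ms_pb$ are fixed by $\mt_p$, then $b$ is invariant. Indeed, $\mt_p$ and $\ms_p^{-1}\mt_p\ms_p$ generate the image of $\rho_p$.
\item[(R2)] If $b$ is rational and fixed by $\Gamma$, then so is $\ms_pb$. Indeed, $\ms_p$ is defined over $\Q(e^{2\pi i/p^\kappa})$, and $\sigma_u(\ms_p)=\mg_u\ms_p=\ms_p\mg_u^{-1}$ for $u\in\Gamma$.
\item[(R3)] If $\mt_pb=b$, then $\sum_X\theta_{X,p}\,(\ms_pb)_X^2=b^T\ms_pb$, by \eqref{eq:rel}.
\end{enumerate}

Put
\[
\alpha=p\,\ms_p,\qquad\beta=m\,\ms',\qquad a=\alpha\one,\qquad\text{so that}\quad S=\alpha\beta=\beta\alpha .
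\]
By Proposition \ref{prop:integral}, $\ms'^{\pm1}$ is integral at $p$ and $\ms_p^{\pm1}$ is integral away from $p$. Since $\alpha=\ms'^{-1}S/m$, the matrix $\alpha$ has entries in $\cO$. By (R2), $a$ has coordinates in $\Z$.

\begin{lema}\label{lem:basic}
Let $Y\in\Irr\cZ$.
\begin{enumerate}
\item[\rm(a)] If $p\nmid d_Y$, then the row and the column $Y$ of $\beta$ have entries in $d_Y\cO$.
\item[\rm(b)] If $p\mid d_Y$, then $Y$ is invariant, and $\chi_Y$ is not congruent modulo $\fp$ to any other character.
\item[\rm(c)] Let $b\in\Gr(\cZ)$ be invariant. If $p\nmid d_Y$, then $\chi_Y(b)\in p\cO$. If $\theta_{Y,p}\neq1$, then $\chi_Y(b)=0$.
\end{enumerate}
\end{lema}

\begin{proof}
(a) At $p$ this is clear. Away from $p$, use $\beta=p^{-1}\ms_p^{-1}S$ and the fact that the column $Y$ of $S$ is divisible by $d_Y$.

(b) The idempotent $(d_Y/n)^2\sum_W\overline{\chi_Y(W)}\,W$ is integral at $p$, and it separates $\chi_Y$ from the other characters. This proves the second claim. As $\Gamma$ acts trivially on $\cO/\fp$, it follows that $\Gamma$ fixes $Y$. Since $p\geq5$, \eqref{eq:galois} shows that an object fixed by $\Gamma$ is fixed by $\mt_p$.

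Now $\ms Y$ is integral at $p$, hence so is $\ms_pY$. By (R2), $\ms_pY$ is a unit vector with coordinates in $\Z$, fixed by $\Gamma$. So it is, up to sign, a simple object fixed by $\Gamma$. Apply (R1).

(c) We have $d_Y\chi_Y(b)=(Sb)_Y=p(\beta b)_Y$, and $\beta b$ is fixed by $\mt_p$.
\end{proof}

\begin{defi}
The \emph{principal block} $B$ is the set of $X\in\Irr\cZ$ such that $\chi_X(Y)\equiv d_Y\pmod\fp$ for all objects $Y$. We write $\Pi$ for the orthogonal projection of $V$ onto the span $V_B$ of $B$.
\end{defi}

By Lemma \ref{lem:basic}(b), the objects of $B$ have dimension prime to $p$.

\begin{prop}\label{prop:block}
The following assertions hold:
\begin{enumerate}
\item[\rm(a)] $B$ is stable under $(\Z/N)^\times$, and $\theta'_X=1$ for $X\in B$.
\item[\rm(b)] $\Pi$ commutes with $\rho_p$.
\item[\rm(c)] $\alpha_{XY}\equiv a_\one d_Xd_Y\not\equiv0\pmod\fp$ for all $X,Y\in B$.
\end{enumerate}
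\end{prop}

\begin{proof}
(a) By \eqref{eq:galois}, $\chi_{uX}(Y)=\chi_X(uY)\equiv d_Y$. For $v$ as in Proposition \ref{prop:integral}, $\theta'_X=\chi_X(v)\equiv\chi_\one(v)=1$. As $\theta'_X$ has order prime to $p$, it equals $1$.

(b) By (a), $\Pi$ commutes with every $\mg_u$, in particular with $\ms^2$ and $\ms_p^2$. Put $\Pi_1=\ms_p\Pi\ms_p^{-1}$. By the formulas in (R2), $\Pi_1$ is rational. It is integral away from $p$.

The idempotent $z\in V$ supported on the characters in $B$ has coordinates in $\cO_\fp$, since it is the unit of a local factor of $\Gr(\cZ)\otimes\cO_\fp$. We have $N_z=\ms'\Pi_1\ms'^{-1}$ and $\ms_pN_z\ms_p^{-1}=\ms'\Pi\ms'^{-1}$. Lemma \ref{lem:frob} and Proposition \ref{prop:integral} give $\Pi_1\equiv\Pi\pmod\fp$.

So $\Pi_1-\Pi$ has entries in $p\Z$. Being a difference of orthogonal projections, it has norm at most $1$. Hence it is zero.

(c) For $Y\in B$ we have $SY\equiv d_YS\one$. Multiplying by $\beta^{-1}$ gives $\alpha Y\equiv d_Ya$. The symmetry of $\alpha$ then gives $a_Y\equiv a_\one d_Y$. The vector $a$ is supported on $B$ by (b), and it is nonzero modulo $\fp$ because $\beta a=S\one$. So $a_\one\not\equiv0$.
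\end{proof}

\subsection{Twisted and untwisted objects}
Write $B=B^\tw\sqcup B^\un$, where $B^\un$ consists of the objects with twist $1$. We define
\[
t=p-a_\one\not\equiv0\pmod p .
\]
We have $\sum a_X^2=p^2$, and (R3) gives $\sum a_X^2\theta_X=pa_\one$. Hence
\begin{equation}\label{eq:gauss}
\sum_{X\in B^\tw}a_X^2(1-\theta_X)=pt .
\end{equation}
In particular, $B^\tw$ is not empty. For a root of unity $\zeta\neq1$ of $p$-power order, put $\Omega_\zeta=\{W\in\Irr\cZ:\theta_{W,p}=\zeta\}$.

\begin{prop}\label{prop:twisted}
There are a divisor $\mu$ of $m$, a sign $\varepsilon$ and an involution $\phi$ of $B^\tw$ such that, with $\lambda=\varepsilon\mu$,
\[
d_X=\mu,\qquad a_X=\varepsilon,\qquad\Pi\beta X=\lambda\,\phi(X)\qquad\text{for all }X\in B^\tw .
\]
Moreover, for every $\zeta\neq1$,
\begin{equation}\label{eq:moments}
\sum_{W\in\Omega_\zeta}d_W^2=m^2\,|\Omega_\zeta\cap B|,\qquad
\sum_{W\in\Omega_\zeta}\theta'_Wd_W^2=m\lambda\,|\Omega_\zeta\cap B| .
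\end{equation}
\end{prop}

\begin{proof}
Fix $\zeta\neq1$. Let $W$ run over $\Omega_\zeta$ and $X$ over $\Omega_\zeta\cap B$. By Lemma \ref{lem:basic}, $\beta_{WX}=d_Wq_{WX}$ with $q_{WX}\in\cO$. Put $y=\sum_Xa_XX$. Since $\beta$ commutes with $\mt_p$ and $\beta a=S\one$, we have $\beta y=\sum_Wd_WW$. That is,
\[
\sum_Xq_{WX}a_X=1\qquad\text{for every }W .
\]
The matrix $\beta/m$ is unitary and the $a_X$ are nonzero integers. Therefore
\[
\sum_Wd_W^2\sum_X|q_{WX}|^2=m^2|\Omega_\zeta\cap B|\le m^2\sum_Xa_X^2=\sum_Wd_W^2 .
\]
Average the left-hand side over the Galois group. A nonzero $q\in\cO$ contributes at least $1$ to the average of $|q|^2$, and each row of $(q_{WX})$ is nonzero. So equality holds. Thus $a_X=\pm1$, and each row has exactly one nonzero entry, namely $q_{WX}=a_X$.

Since $\beta$ is symmetric, there is an involution $\phi$ of $B^\tw$ with $\Pi\beta X=a_Xd_X\,\phi(X)$ and $d_{\phi(X)}=d_X$. So $(\Pi\beta\Pi)^2X=d_X^2X$. The symmetric matrix $(\Pi\beta\Pi)^2$ commutes with $\alpha$. Hence $d_X^2\alpha_{XX'}=\alpha_{XX'}d_{X'}^2$ for all $X,X'\in B^\tw$. By Proposition \ref{prop:block}(c), $d_X=\mu$ is constant on $B^\tw$. Then $a_X\equiv a_\one\mu\pmod p$ is constant too.

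The first formula in \eqref{eq:moments} has been proved. For the second, $\mt'y=y$ and \eqref{eq:rel} give $(\beta y)^T\mt'(\beta y)=m\,y^T\beta y=m\lambda|\Omega_\zeta\cap B|$.
\end{proof}

Consider the objects of $B^\tw$ whose twist has order at least $p^2$. By \eqref{eq:galois}, their twists add up to zero, and their number is $pt_2$ with $t_2$ a multiple of $(p-1)/2$. Then \eqref{eq:gauss} shows that each primitive $p$-th root of unity is the twist of the same number $t_1$ of objects of $B$, and
\[
t=t_1+t_2>0,\qquad|B^\tw|=(p-1)t_1+pt_2 .
\]
For $Y\in B^\un$, define
\[
c_Y=p\,\delta_{Y,\one}-a_Y,\qquad h_Y=\lambda c_Y/d_Y,\qquad c=\sum_{Y\in B^\un}c_YY .
\]
Thus $c_\one=t$ and $h_\one=\lambda t$.

\begin{prop}\label{prop:untwisted}
For $Y\in B^\un$, the number $h_Y$ is an integer, $c_Y\equiv td_Y$ and $h_Y\equiv-1\pmod p$. Moreover,
\begin{equation}\label{eq:sums}
\sum_{Y\in B^\un}c_Y^2=pt+t_1,\qquad\sum_{Y\in B^\un}c_Yd_Y=-\lambda t_1,\qquad\sum_{Y\in B^\un}\frac{c_Y^2}{h_Y}=-t_1 .
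\end{equation}
\end{prop}

\begin{proof}
The congruence $a_X\equiv-td_X$ on $B$ gives $c_Y\equiv td_Y$ and $\lambda t\equiv-1$. The first sum equals $p^2-2pa_\one+(p^2-|B^\tw|)=pt+t_1$.

Let $z=\Pi\beta\one-\lambda\one$. It is supported on $B^\un$. The vector $\alpha z=\sum_{X\in B}(d_X-\lambda a_X)X$ is also supported on $B^\un$, by Proposition \ref{prop:twisted}. By (R1), $z$ is invariant, so $\alpha z=pz$. This says that $(\Pi\beta-\lambda)(p\one-a)=0$. Taking the untwisted part, we get $\Pi\beta c=\lambda c$. By Lemma \ref{lem:basic}(a), $d_Y$ divides $\lambda c_Y$. So $h_Y\in\Z$, and $h_Y\equiv\lambda t\equiv-1$.

Every invariant vector $b\in V_B$ satisfies $a^Tb=pb_\one$, that is,
\begin{equation}\label{eq:perp}
c^Tb=0 .
\end{equation}
For $b=pz$ this gives $\sum c_Yd_Y=\lambda\sum c_Ya_Y=\lambda\big(pt-\sum c_Y^2\big)=-\lambda t_1$. Dividing by $\lambda$ gives the last sum.
\end{proof}

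The numbers $d_Y,c_Y,h_Y$ are constant on each orbit $O\subseteq B^\un$, and we denote them by $d_O,c_O,h_O$. We put $\widehat O=\sum_{Y\in O}Y$.

\begin{lema}\label{lem:orbit}
Let $O\subseteq B^\un$ be an orbit whose size $o$ divides $p-1$. Suppose that $\widehat O-x\one$ is invariant for an integer $x$ not divisible by $o$. Then $o\geq t$. If $o=t$, then $d_O$ divides $\mu$.
\end{lema}

\begin{proof}
Let $\eta_1,\dots,\eta_o$ be the Gaussian periods of the subfield of degree $o$ of $\Q(e^{2\pi i/p})$. They form an integral basis, and $\Tr(\eta_i\bar\eta_j)=p\,\delta_{ij}-(p-1)/o$.

Fix $X\in B^\tw$. The numbers $\alpha_{XY}$, $Y\in O$, are the conjugates of an integer $\sum b_i\eta_i$ of this field. By invariance, their sum is $\varepsilon x$. So $\sum b_i=-\varepsilon x$, and the $b_i$ are not all equal. Let $\nu$ be the greatest common divisor of all the $b_i$, for all $X$. Then
\[
\sum_{Y\in O}\Big|\alpha_{XY}-\frac{\varepsilon x}{o}\Big|^2=\frac po\sum_{i<j}(b_i-b_j)^2\geq\frac po\,(o-1)\nu^2 .
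\]
The sum of the left-hand sides over $X\in B^\tw$ is at most $\sum_{Y\in O}\|\alpha(Y-\widehat O/o)\|^2=p^2(o-1)$. Since $|B^\tw|\geq(p-1)t$, we obtain
\[
(p-1)\,t\,\nu^2\le p\,o .
\]
As $o\le p-1$ and $p\nmid t$, this gives $t<p$, and then $o>t-1$.

If $o=t$, then $\nu=1$. By Proposition \ref{prop:twisted}, $\lambda\alpha_{XY}=S_{\phi(X),Y}$, which is divisible by $d_O$. So $d_O$ divides every $\mu b_i$, hence $\mu$.
\end{proof}

\begin{lema}\label{lem:tame}
Assume that $t_2=0$. Then the size of every orbit $O\subseteq B^\un$ divides $p-1$, and the following hold:
\begin{enumerate}
\item[\rm(a)] $x_O:=|O|c_O/t$ is an integer, $\widehat O-x_O\one$ is invariant, and $\chi_X(\widehat O)=x_O$ for all $X\in B^\tw$.
\item[\rm(b)] $\sum_{O\subseteq B^\un}(|O|-1)\le2t-2$.
\end{enumerate}
\end{lema}

\begin{proof}
We have $\mt_p^p=1$ on $V_B$, so $\rho_p$ acts on $V_B$ through $\SL_2(\F_p)$. This gives the first claim. The vectors fixed by the upper unipotent subgroup $U$ are spanned by $B^\un$. Those fixed by the Borel subgroup are spanned by the sums $\widehat O$.

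(a) Borel-fixed vectors occur only in the trivial and Steinberg representations. The operator $\mathsf h=\sum_{j=0}^{p-1}\mt_p^j\ms_p$ acts on them by $p$ and $-1$, respectively. It is $\alpha$ followed by the projection onto the span of $B^\un$. So its matrix in the basis $(\widehat O)$ is integral, and it has rank at most one modulo $p$ by Proposition \ref{prop:block}(c). Hence the eigenvalue $-1$ has multiplicity one, and its eigenspace is spanned by $(p-\mathsf h)\one=c$.

The vector $\widehat O-x_O\one$ is orthogonal to $c$, so it is invariant. By Lemma \ref{lem:basic}(c), applied to an integral multiple of this vector, $x_O=\chi_X(\widehat O)$. Thus $x_O$ is a rational algebraic integer.

(b) For a representation $M$ of $\SL_2(\F_p)$, let $\delta(M)$ be the codimension of the Borel-fixed vectors in $M^U$. For irreducible $M$, the character table gives
\[
\delta(M)\le\frac{2}{p-1}\,(\dim M-\dim M^U).
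\]
For the Steinberg representation the two sides are $0$ and $2$. That representation occurs in $V_B$, and $\dim V_B-\dim V_B^U=(p-1)t$. Finally, $\delta(V_B)=\sum(|O|-1)$.
\end{proof}

\subsection{Edges}
We now bring in the Lagrangian algebra $L$.

\begin{prop}\label{prop:edge}
There is an orbit $O\subseteq B^\un$ of nontrivial summands of $L$ such that $|O|d_O\equiv-1\pmod p$. For any orbit $O\subseteq B^\un$ satisfying this congruence, $A=\one+\widehat O$ is invariant, and
\[
|O|\in\{1,t\},\qquad c_O=-t/|O|,\qquad d_O\mid\mu .
\]
\end{prop}

\begin{proof}
\emph{Existence.} Let $K$ be the completion of the maximal unramified extension of $\Q_p$, with ring of integers $\mathfrak o$. We embed $\cO$ in $\overline K$ by means of $\fp$. Choose a primitive idempotent $f$ of $\Gr(\cC)\otimes\mathfrak o$ with $\dim f=1$, and put $\Delta=f(\Gr(\cC)\otimes\mathfrak o)f$. This is a local order which is self-dual for $\tau$. Its radical is $J=\{z\in\Delta:\dim z\in p\mathfrak o\}$. In particular, all the eigenvalues of an element of $\Delta$ are congruent to each other.

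Finite extensions of $K$ have trivial Brauer group. So Theorem \ref{thm:ostrik} gives
\[
\Delta\otimes K=K\times\prod_OM_{k_O}(K_O),\qquad
\tau=\frac1n\Big(\dim+\sum_Od_O\Tr_{K_O/K}\circ\operatorname{tr}\Big),
\]
where $O$ runs over certain orbits of nontrivial summands of $L$, and $[K_O:K]=|O|$. These orbits lie in $B$, because the elements $F(Y)f$ have congruent eigenvalues.

Let $f_1$ be the unit of the first factor. The dual lattice $J^\vee$ contains $f_1$, and $J^\vee/\Delta$ has length one. As $\tau(f_1)=1/n$, we have $f_1\notin\Delta$. So $J^\vee=\Delta+\mathfrak of_1$, and at least one orbit $O$ occurs.

Choose a $\Delta$-stable lattice in $K_O^{k_O}$ over the integers of $K_O$, and a $\Delta$-stable complete flag in its reduction. Let $f_2\in M_{k_O}(K_O)$ be an idempotent of rank one that preserves both. The ideal $J$ acts on the reduction by strictly triangular matrices. So $\operatorname{tr}(f_2J)$ lies in the maximal ideal of $K_O$, whose trace to $K$ lies in $p\mathfrak o$. Hence $f_2\in J^\vee$, and $f_2-\xi f_1\in\Delta$ for some $\xi\in\mathfrak o$.

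This element has the eigenvalue $1$, so it cannot have the eigenvalue $0$. Therefore $k_O=1$ and no other orbit occurs. Now $\tau(f)=(1+|O|d_O)/n$ lies in $\mathfrak o$, which is the required congruence.

\smallbreak
\emph{Invariance.} The size $o=|O|$ is prime to $p$, so it divides $p-1$. By (R2) and Proposition \ref{prop:block}(c), $b=\ms_pA$ has coordinates in $\Z$ and is fixed by $\Gamma$. Also $\|b\|^2=1+o\le p$. By (R1), it suffices to show that $b$ is supported on $B^\un$. Suppose it is not.

An orbit with twists of order at least $p^2$ has more than $p$ elements, so $b$ involves no such orbit. By (R3), the sum $\sum_{\theta_X=\zeta}b_X^2$ is the same for all primitive $p$-th roots $\zeta$. So it equals $1$ and $o=p-1$. The untwisted part of $b$ is then, up to sign, one object fixed by $\Gamma$. Now (R3) gives $0=A^Tb=b_\one$. Hence
\[
0=a^TA=p-t-(p-1)c_O .
\]
We have $c_O\neq0$, and $1\le t\le p+1$ by \eqref{eq:sums}. So $t=1$, and then $t_2=0$. This contradicts Lemma \ref{lem:tame}(b).

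\smallbreak
\emph{The remaining claims.} By \eqref{eq:perp}, $t+oc_O=0$, so $o$ divides $t$. If $o>1$, Lemma \ref{lem:orbit} with $x=-1$ gives $o=t$. For $X\in B^\tw$, Lemma \ref{lem:basic}(c) gives $\sum_{Y\in O}S_{XY}=-\mu$. So $d_O\mid\mu$.
\end{proof}

\begin{defi}
An orbit $O\subseteq B^\un$ with $|O|d_O\equiv-1\pmod p$ is an \emph{edge}. It is \emph{short} if $|O|d_O=p-1$.
\end{defi}

An edge $O$ satisfies
\begin{equation}\label{eq:hedge}
h_O=-\frac{\lambda t}{|O|d_O}=-\frac{h_\one}{|O|d_O}.
\end{equation}

\begin{lema}\label{lem:weight}
Let $w=\sum c_Y^2$, summed over the $Y\in B^\un$ with $h_Y=-1$. Assume that $\lambda t\neq p-1$.
\begin{enumerate}
\item[\rm(a)] We have $w<t+t_1$.
\item[\rm(b)] If $t_2=0$, there is exactly one orbit $O_0$ with $h_{O_0}=-1$. It satisfies $|O_0|=t$ and $x_{O_0}=c_{O_0}=\pm1$. In particular, $t$ divides $p-1$.
\end{enumerate}
\end{lema}

\begin{proof}
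If $h_Y\neq-1$, then $-1/(p+1)\le1/h_Y\le1/(p-1)$. By \eqref{eq:sums}, these objects satisfy
\[
\sum c_Y^2=pt+t_1-w,\qquad\sum c_Y^2/h_Y=w-t_1 .
\]

(a) The upper bound gives $w\le t+t_1$. Equality would force every $h_Y$ to be $-1$ or $p-1$. An edge exists, so \eqref{eq:hedge} would then give $\lambda t=h_\one=p-1$.

(b) By \eqref{eq:hedge}, some $h_Y$ is positive. The lower bound then gives $w>0$. Now $w=t\sum x_Oc_O$, summed over the orbits with $h_O=-1$, and each $x_Oc_O$ is a positive integer. Since $w<2t$, there is a single such orbit, and it has $x_Oc_O=1$.
\end{proof}

\section{Tannakian subcategories}\label{sec:main}

\subsection{Short edges}

\begin{prop}\label{prop:short}
If there is a short edge, then $\cZ$ contains a Tannakian subcategory $\Rep G$ such that $p$ divides $|G|$ and $G$ has no nontrivial normal subgroup of order prime to $p$.
\end{prop}

\begin{proof}
Let $O$ be a short edge. The object $A=\one+\widehat O$ is invariant and has dimension $p$. Let $\cE$ be the fusion subcategory generated by $A$, and put $\cD=\cE'$.

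Let $Y$ be simple with $p\nmid d_Y$. By Lemma \ref{lem:basic}(c), $\chi_Y(A)/p$ is an algebraic integer, and all its conjugates have absolute value at most $1$. So it is zero or a root of unity. As $\one$ is a summand of $A$, the triangle inequality gives $\chi_Y(A)\in\{0,p\}$.

It follows that $S(A^j-p^{j-1}A)$ is supported on objects of dimension divisible by $p$, for all $j\geq1$. These objects are invariant by Lemma \ref{lem:basic}(b). So $A^j$ is invariant, and all simple objects of $\cE$ have twists of order prime to $p$. The same holds for $\cD$, because $\chi_W(A)=0$ when $\theta_{W,p}\neq1$. It also holds for $\cD\vee\cE$, since $\cD$ and $\cE$ centralize each other.

The category $\mathcal T=\cD\cap\cE$ is symmetric, and $\mathcal T'=\cD\vee\cE$. Take $X\in B^\tw$. Then $X\notin\mathcal T'$, so
\[
0=\chi_X\Big(\sum_{Y\in\Irr\mathcal T}d_YY\Big)\equiv\dim\mathcal T\pmod\fp .
\]
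As $p$ is odd, $\mathcal T$ contains a Tannakian subcategory $\Rep G$ with $p\mid|G|$. Finally, replace $G$ by its quotient by the largest normal subgroup of order prime to $p$.
\end{proof}

This already gives the analogue of Sylow's theorem.

\begin{teor}\label{thm:sylow}
Let $\cC$ be an integral fusion category of dimension $mp$, where $p\geq5$ is prime and $m<p$. Then $\cZ(\cC)$ contains a Tannakian subcategory $\Rep(\Z_p\rtimes E)$ with $E\le\Z_p^\times$. In particular, $\cC$ is Morita equivalent to a $(\Z_p\rtimes E)$-extension of an integral fusion category of dimension $m/|E|$.
\end{teor}

\begin{proof}
Let $O$ be an edge. Then $d_O\le m<p$ and $d_O\equiv(p-1)/|O|\pmod p$. So $O$ is short. Let $G$ be as in Proposition \ref{prop:short}. Its order divides $mp$, so its Sylow $p$-subgroup $P$ is normal. The centralizer of $P$ is $P\times P'$, where $P'$ is a normal subgroup of $G$ of order prime to $p$. Hence $P'=1$, and $G=P\rtimes E$ with $E$ acting faithfully. The last claim follows from \S\ref{subsec:centers}.
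\end{proof}

\subsection{An impossible configuration}
The following result will dispose of the case $\varepsilon=-1$.

\begin{prop}\label{prop:negative}
The following three conditions cannot hold together:
\begin{enumerate}
\item[\rm(i)] $t_2=0$;
\item[\rm(ii)] some edge consists of a single object;
\item[\rm(iii)] $\lambda t=-(p-1)(kp-1)$ for an integer $k$ with $1\le k<t$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that they hold. Then $t\geq2$. Let $\mathcal S\subseteq\cZ$ be the fusion subcategory generated by the simple objects of dimension prime to $p$, and put $\cR=\mathcal S'$.

\smallbreak
\emph{Step 1. We may replace {\rm(ii)} by the conditions that $\cR$ is trivial and $t<p-1$.}

Let $Y\in\Irr\cR$ and $X\in B^\tw$. Since $\chi_X(Y)=d_Y\neq0$, Lemma \ref{lem:basic} shows that $p\nmid d_Y$. So $\cR\subseteq\mathcal S$, and $\cR$ is symmetric. We have $\chi_Y(W)=d_W$ if $p\nmid d_W$, and $\chi_Y(W)\equiv0\equiv d_W$ otherwise. So $Y\in B$. Its twist is $\pm1$ and has $p$-power order, so $\theta_Y=1$. Thus $\cR$ is Tannakian. Put $r=\dim\cR$.

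For $u\in\Gamma$ and every simple $W$ we have $S_{Y,uW}=S_{YW}$, because $uW=W$ when $p\mid d_W$. So $Y$ is fixed by $\Gamma$. By Lemma \ref{lem:tame}(a), $c_Y=td_Y$. The edge in (ii) has $c=-t$, and the orbit $O_0$ of Lemma \ref{lem:weight} has $c=\pm1$. So \eqref{eq:sums} gives
\[
t^2r+t^2+t\le(p+1)t,\qquad\text{whence}\quad tr<p-1 .
\]

The de-equivariantization of $\cR'=\mathcal S$ is the center of an integral fusion category $\cC_1$ of dimension $(m/r)p$. This center is generated by simple objects of dimension prime to $p$, so its subcategory $\cR$ is trivial. All the sets $\Omega_\zeta$ lie in $\mathcal S$. By \eqref{eq:deeq} and \eqref{eq:moments}, passing from $\cC$ to $\cC_1$ keeps $t_2=0$, replaces $t$ by $tr$, and does not change $\lambda t$. So (i) and (iii) hold for $\cC_1$, and we replace $\cC$ by $\cC_1$.

\smallbreak
\emph{Step 2. The orbits.}

By Lemma \ref{lem:weight}(b), $p-1=te$ for an integer $e\geq2$. Put $Q=kp-1$, so that $\mu=eQ$. Removing $O_0$ from the first two sums in \eqref{eq:sums}, we get
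\begin{equation}\label{eq:rest}
\sum_{O\neq O_0}x_Oc_O=p,\qquad\sum_{O\neq O_0}x_Od_O=0 .
\end{equation}
Since $t\nmid p$, some orbit $O_1\neq O_0$ has $t\nmid c_{O_1}$. Equivalently, $|O_1|$ does not divide $x_{O_1}$. By Lemma \ref{lem:orbit}, $|O_1|\geq t$. By Lemma \ref{lem:tame}(b), $|O_1|=t$ and every orbit other than $O_0,O_1$ is a single object. Write $x_1=x_{O_1}=c_{O_1}$ and $d_1=d_{O_1}$. Then $t\nmid x_1$, and $d_1\mid eQ$ by Lemma \ref{lem:orbit}.

\smallbreak
\emph{Step 3. If $Y\neq\one$ is one of these single objects, then $x_Y<0$ and $d_Y=|x_Y|Q$.}

Write $x=x_Y$ and $d=d_Y$. By \eqref{eq:rest}, $t(x^2+1)\le p$, so $x^2<e$. We have $d=x+up$ for an integer $u\geq0$, and $u\geq1$ if $x<0$.

Suppose that $u=0$. The vector $Y-d\one$ is invariant. If $p\nmid d_W$, then $\chi_W(Y)-d\in p\cO$ by Lemma \ref{lem:basic}(c). All its conjugates have absolute value at most $2d<p$, so it vanishes. Then $Y\in\cR$, a contradiction. Hence $u\geq1$.

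For $X\in B^\tw$ we have $S_{XY}=\mu x$. So $\mu x/d$ is an integer. It is congruent to $\mu\equiv-e$, and we write it as $zp-e$. Expanding $(x+up)(zp-e)=xe(kp-1)$ and using $p=te+1$, we find an integer $v$ with
\[
(x+u)z=ve,\qquad u(zt-1)+v=xk .
\]

If $x>0$, then $z\geq1$ and $v\geq1$. So $uz(t-1)\le u(zt-1)<xk\le x(t-1)$, and $uz\le x-1$. This gives $ve=uz+xz\le x^2-1<e$, which is absurd.

So $x=-x'<0$ and $z=-z'\le0$. The equations read
\[
(x'-u)z'=ve,\qquad u(z't+1)-v=x'k .
\]
Suppose that $z'\geq1$. If $u\geq x'$, then $v\le0$ and $u(z't+1)-v>x't>x'k$, a contradiction. If $u<x'$, then $(x'-u)z'\geq e>x'^2$. So $z'>x'$ and $v<z'$. Now $u(z't+1)-v>z'(t-1)>x'k$, again a contradiction. Hence $z=0$, which means that $d=|x|Q$.

\smallbreak
\emph{Step 4. Conclusion.}

Let $j=\sum x_Y^2$, summed over the objects of Step 3. Then \eqref{eq:rest} becomes
\[
t+x_1^2+tj=p,\qquad1+x_1d_1=jQ .
\]
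If $j=0$, then $x_1=-1$ and $t=p-1$, which has been excluded. So $j\geq1$, $0<x_1<p$, and $d_1$ is prime to $Q$. Hence $d_1\mid e$ and $0<td_1<p$. But $x_1=c_{O_1}\equiv td_1\pmod p$. So $x_1=td_1$, which contradicts $t\nmid x_1$.
\end{proof}

\subsection{The main theorem}

\begin{teor}\label{thm:main}
Let $H$ be a semisimple Hopf algebra of dimension $n$. Let $p\geq5$ be a prime that divides $n$ exactly once, and assume that $n<(p-1)^3$. Then $\Rep D(H)$ contains a Tannakian subcategory $\Rep G$, and one of the following holds:
\begin{enumerate}
\item[\rm(a)] $G=\Z_p\rtimes E$ with $E\le\Z_p^\times$.
\item[\rm(b)] $G=\PSL_2(p)$, or $p$ is a Fermat prime and $G=\SL_2(p-1)$. In this case $n=|G|$ and $H$ is group-theoretical.
\end{enumerate}
In both cases, $\Rep H$ is Morita equivalent to a $G$-extension of an integral fusion category of dimension $n/|G|$.
\end{teor}

\begin{proof}
Let $\cC=\Rep H$. The hypothesis gives $\mu\le m\le(p-1)(p-2)$. Apply Proposition \ref{prop:edge} to $L$ and to $L'$. Reversing the braiding changes neither $B^\un$ nor its orbits. By \S\ref{subsec:lagr}, we obtain two \emph{different} edges $O$ and $O'$.

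We claim that one of them is short. Suppose not. Then $\lambda t\neq p-1$, by \eqref{eq:hedge}. By Proposition \ref{prop:edge}, each of the two edges has size $t$ or $1$.

\smallbreak
\emph{Edges of size $t$.} Suppose that one of the two edges has size $t$ and consists of objects of dimension $d$. Then $t\mid p-1$ and $d\equiv(p-1)/t\pmod p$. As the edge is not short, $d>p$. So the integer $g=\mu/d$ is less than $p-1$. On this edge $h=-\varepsilon g\equiv-1$. Therefore $\varepsilon=g=1$ and $h=-1$.

Such an edge contributes $t$ to the number $w$ of Lemma \ref{lem:weight}. As $w<2t$, the two edges cannot both have size $t$. So we may assume that $O=\{Y\}$ and $t\geq2$.

\smallbreak
\emph{The edge of size one.} The objects $\one$ and $Y$ each contribute $t^2$ to the first sum in \eqref{eq:sums}, and $O'$ contributes $t^2/|O'|\geq t$. So
\[
2t^2+t\le pt+t_1,\qquad\text{whence}\quad t\le(p-1)/2 .
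\]
If $t_2>0$, then $t=t_2=(p-1)/2$ and equality holds. In that case $|O'|=t$, and so $\varepsilon=1$. If $t_2=0$, then $t\mid p-1$ by Lemma \ref{lem:weight}(b). In both cases $p-1=te$ for an integer $e\le(p-1)/2$.

We have $d_Y=kp-1$ with $k\geq2$. So the integer $g=\mu/d_Y$ is less than $(p-1)/2$. From $h_Y=-\varepsilon gt\equiv-1$ we get $\varepsilon g\equiv-e\pmod p$. As $g+e<p$, this forces $\varepsilon=-1$ and $g=e$. Hence $t_2=0$ and
\[
\lambda t=-(p-1)(kp-1).
\]
Moreover, $e(kp-1)\le(p-1)(p-2)$ gives $k<t$. This contradicts Proposition \ref{prop:negative}, and the claim is proved.

\smallbreak
Now let $G$ be as in Proposition \ref{prop:short}. Its order divides $n$. A minimal normal subgroup $M$ of $G$ has order divisible by $p$ exactly once, so it is simple. If $M\cong\Z_p$, we get (a) as in the proof of Theorem \ref{thm:sylow}.

Otherwise $M$ is a non-abelian simple group with $p^3>|M|$. By the theorem of Brauer and Reynolds \cite{BR} recalled in the introduction, $M$ is $\PSL_2(p)$ or $\SL_2(p-1)$. In both cases $2|M|>(p-1)^3>n$. So $G=M$ and $n=|G|$. By \S\ref{subsec:centers}, $\Rep H$ is then Morita equivalent to a pointed category. The last assertion also follows from \S\ref{subsec:centers}.
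\end{proof}

\section{Applications}\label{sec:appl}

In this section $H$ is a semisimple Hopf algebra whose dimension satisfies \eqref{eq:range} for a prime $p\geq5$. We write $\cE=\Rep G$ for the subcategory given by Theorem \ref{thm:main}.

\subsection{Hopf quotients}
The largest subobject of $L$ lying in $\cE$ is a connected \'etale algebra in $\Rep G$. So it is the algebra of functions on $G/G_1$ for a subgroup $G_1$. The image of $\cE$ in $\Rep H$ is the category of modules over this algebra in $\cE$, namely $\Rep G_1$ \cite{DMNO}. In the same way, $L'$ gives a subgroup $G_2$.

\begin{cor}\label{cor:quotient}
One of $H$ and $H^*$ has a quotient Hopf algebra that is a Drinfeld twist of the group algebra of a subgroup of $G$ of order divisible by $p$.
\end{cor}

\begin{proof}
Since $\dim\Hom(L,L')=1$, there is only one $(G_1,G_2)$-double coset. So $G=G_1G_2$, and $p$ divides $|G_1|$ or $|G_2|$. A fusion subcategory equivalent to $\Rep G_i$ corresponds to a quotient Hopf algebra that is a twist of $\C G_i$.
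\end{proof}

\begin{cor}\label{cor:simple}
If the only Hopf quotients of $H$ are $\C$ and $H$, then $H$ is a Drinfeld twist of the group algebra of $\Z_p$, $\PSL_2(p)$ or $\SL_2(p-1)$.
\end{cor}

\begin{proof}
The category $\Rep H$ has no proper nontrivial fusion subcategory. If $G_1\neq1$, then $\Rep H\simeq\Rep G_1$. So $G_1$ is a simple subgroup of $G$ of order $n$, and it is one of the listed groups.

If $G_1=1$, then $\Rep H$ is faithfully graded by $G$ \cite[Prop.~2.9]{ENO2}. Its trivial component must be trivial. So $\Rep H$ is pointed of prime dimension, and $H\cong\C\Z_p$.
\end{proof}

\subsection{Weakly group-theoretical Hopf algebras}

\begin{cor}\label{cor:wgt}
Suppose that every integral fusion category of dimension dividing $n/p$ is weakly group-theoretical. Then so is $H$, and the dimension of every simple $H$-module divides $n$. This applies whenever $n=pq^ar^b<(p-1)^3$, with $q$ and $r$ primes different from $p$.
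\end{cor}

\begin{proof}
Weakly group-theoretical categories are closed under extensions and Morita equivalence, so the first claim follows from Theorem \ref{thm:main}. The second is \cite[Theorem 1.5]{ENO2}. Fusion categories of dimension $q^ar^b$ are solvable by \cite[Theorem 1.6]{ENO2}.
\end{proof}

For instance, this covers the dimensions $168$, $2448$ and $6072/11\cdot1=552$, with $p=7$, $17$ and $23$ respectively. The first two are the orders of $\PSL_2(7)$ and $\PSL_2(17)$.

\begin{exemplo}[Case $\PSL_2(7)$]
We illustrate Section \ref{sec:block} with $H=\C G$, $G=\PSL_2(7)$ and $p=7$. The block $B$ consists of the five representations of $G$ of degree prime to $7$, and of fourteen objects of dimension $24$ supported on the two classes of elements of order $7$. Twelve of these are twisted. So $t=t_1=2$ and $\lambda=\mu=24$. The orbits in $B^\un$ are the following:
\[
\begin{array}{c|ccccc}
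|O|&1&1&1&2&2\\
d_O&1&6&8&3&24\\
c_O&2&-2&2&-1&-1\\
h_O&48&-8&6&-8&-1
\end{array}
\]
The three sums in \eqref{eq:sums} are $16$, $-48$ and $-2$. The edge of $L$ is the last orbit, and it is not short. The edge of $L'$ is the representation of degree $6$. It is short, and it generates the Tannakian subcategory $\Rep G$ of $\Rep D(H)$.
\end{exemplo}

\end{document}
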